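\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{q}[te]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}

\title{Highly twisted alternating links, rational balls, and concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study double branched covers of alternating links with at least three crossings in each twist region, with no restriction on the shape of the diagram. We show that the cubiquity obstruction to bounding a rational homology ball vanishes exactly on an explicit family, in which the twist regions are matched in pairs. When the lengths of the twist regions all have the same parity, we construct a rational ball in every unobstructed case. This answers Casson's question, and proves a conjecture of Greene and Owens, for these links. With no parity assumption, we determine all rational homology cobordism relations among the covers of the prime links outside the family. In particular, two such covers are rational homology cobordant only if they are diffeomorphic, and two such knots are concordant only if they are mutants.
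\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A problem of Casson~\cite[Problem~4.5]{Kirby} is to decide which rational homology $3$-spheres are boundaries of smooth rational homology $4$-balls. Lisca solved it for lens spaces, and found all relations among them in the rational homology cobordism group $\Theta^3_\Q$~\cite{Lisca-ribbon,Lisca-sums}. Aceto, Golla, Larson, and Lecuona solved it for positive integral surgeries on positive torus knots~\cite{AGLL}. Other cases include families of Seifert fibered spaces~\cite{GJ,Lecuona,Lecuona-compl} and surgeries on chain links~\cite{Simone,BS}. Each of these works analyzes lattice embeddings for graphs of one fixed shape, such as a path, a three-legged star, or a cycle. The authors of~\cite{AGLL} point out that no general method is available even for three-legged stars.

Double branched covers $\Sigma(L)$ of alternating links $L$ lead to arbitrary planar graphs. If $\Sigma(L)$ bounds a rational ball, then the Goeritz lattice of $L$ is \emph{cubiquitous}: it embeds in some $\Z^n$ so as to meet every cube $x+\{0,1\}^n$ with $x\in\Z^n$~\cite{GJ,GO}. Greene and Owens conjectured the converse, and proved it when the determinant is as large as cubiquity allows~\cite{GO}. Further cases appear in~\cite{BS,CSSSZ}.

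In this paper we allow every shape, and ask only that the twist regions have length at least three. Let $G$ be the Tait graph of a connected, reduced, alternating diagram of $L$. Two edges are \emph{in parallel} if they form a cycle, and \emph{in series} if they form a cut. We call the diagram, and the link, \emph{highly twisted} if every edge belongs to a parallel class or to a series class with at least three elements. This holds if every twist region has at least three crossings. Throughout, we also require that $L$ have no connected summand $T_{2,\pm4}$. Nothing is lost by this, because $L(4,1)$ bounds a rational ball.

These classes partition the edges of $G$, since a cycle and a cut never meet in a single edge. Delete all but one edge of each parallel class, and contract all but one edge of each series class. We call the resulting plane graph $\Gamma$ the \emph{skeleton}. Its edge set is $P\sqcup S$, where $P$ is the set of parallel classes and $S$ is the set of series classes. These correspond to the twist regions of the two handednesses. The \emph{length} $m_k\ge3$ of $k\in P\sqcup S$ is its number of crossings. Given an orientation of the edges, a \emph{tension} is the vector $t=(t_k)$ of increments of an integer-valued function on the vertices.

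\begin{de}\label{d:balanced}
A highly twisted diagram is \emph{balanced} if $|P|=|S|=|V(\Gamma)|-1$ and there are a bijection $\sigma\colon P\to S$ and an orientation of $\Gamma$ such that
\begin{equation}\label{e:balanced}
\sum_{j\in P}(m_j-m_{\sigma j})\,t_j^2=2\sum_{j\in P}t_j\,t_{\sigma j}\qquad\text{for every tension $t$ on $\Gamma$.}
\end{equation}
The numbers $d_j=m_j-m_{\sigma j}$ are the \emph{defects}.
\end{de}

We will see that $|d_j|\le2$. Thus balanced diagrams are rare: the two handednesses must occur equally often, and the lengths must match in pairs up to an error of two. For example, the balanced two-bridge links are those with regular continued fraction $[a_1,\dots,a_n,b,b\pm2,a_n,\dots,a_1]$.

\begin{te}\label{t:main}
Let $L$ be a link with a highly twisted alternating diagram. Consider the following statements:
\begin{enumerate}
\item $\Sigma(L)$ bounds a rational homology ball;
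\item the Goeritz lattice of $L$ is cubiquitous;
\item the diagram is balanced.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$, and $(1)$ holds whenever the diagram is balanced with even defects. The three statements are equivalent in each of the following cases:
\begin{itemize}
\item all the lengths have the same parity;
\item more generally, no length in $P$ differs by exactly $1$ from a length in $S$;
\item the edges of $P$ contain no cycle.
\end{itemize}
\end{te}

In particular, being balanced is a property of the link. Our second theorem needs no assumption on the defects.

\begin{te}\label{t:sums}
Let $L_1,\dots,L_N$ be prime highly twisted alternating links, and suppose that $\Sigma(L_1)\#\cdots\#\Sigma(L_N)$ bounds a rational homology ball. Then, after discarding some links that are balanced, the remaining ones can be arranged in pairs, each consisting of a link and a mutant of its mirror image.
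\end{te}

\begin{co}\label{c:group}
Consider the manifolds $\Sigma(L)$, with $L$ a prime, unbalanced, highly twisted alternating link, and choose one from each unoriented diffeomorphism class. The subgroup of $\Theta^3_\Q$ that they generate is the direct sum of the cyclic groups that they generate individually. The class of $\Sigma(L)$ has order two if $\Sigma(L)\cong-\Sigma(L)$, and infinite order otherwise.
\end{co}

\begin{co}\label{c:knots}
Let $K$ be a prime, unbalanced, highly twisted alternating knot. Every prime highly twisted alternating knot that is smoothly concordant to $K$ is a mutant of $K$. Moreover, $K$ is not slice, and it has infinite concordance order unless it is a mutant of its mirror image.
\end{co}

Greene proved that the full set of correction terms of $\Sigma(L)$ determines an alternating link up to mutation~\cite{Greene}, which gives rigidity under \emph{integral} homology cobordism. A rational homology cobordism need not preserve even the order of $H_1$, and rigidity fails already for lens spaces. Corollary~\ref{c:group} shows that it is restored for the highly twisted links outside the balanced family.

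We also obtain a result on Seifert fibered spaces with any number of singular fibers. Let $Y(e;r_1,\dots,r_k)$ be the result of surgery on an $e$-framed unknot and on $k$ of its meridians, with coefficients $r_1,\dots,r_k$.

\begin{co}\label{c:seifert}
Consider the manifolds $Y(e;-r_1,\dots,-r_k)$, where $k\ge3$, either $e=0$ or $e\ge3$, and $r_1\le\dots\le r_k$ are rational numbers whose regular continued fractions have all entries at least $3$. These manifolds are linearly independent in $\Theta^3_\Q$.
\end{co}

As in~\cite{Lisca-ribbon,AGLL}, the proof starts from the rigidity of chains of vectors of square $2$. As in~\cite{Lisca-ribbon,OS}, we use both orientations of the manifold, and we relate them by the lattice gluing technique of~\cite{Greene}. In place of an induction on embeddings, we then observe that the chains coming from the twist regions use up all the basis vectors on both sides. The embedding therefore descends to an isomorphism between the tensions of one graph and the flows of another. We prove that this isomorphism is a signed permutation of the edges.

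\subsection{Comments and further questions}

The constant $3$ cannot be lowered. The double branched cover of the alternating pretzel link with eight strands of two crossings each is $\pm Y(0;-2,\dots,-2)$. Removing complementary legs~\cite{Lecuona-compl} shows that it is rational homology cobordant to $\pm L(4,1)$, so it bounds a rational ball. Yet all of its twist regions have the same handedness. Our results do not recover the classification in~\cite{AGLL}, whose three-legged Seifert spaces lie outside the family of Corollary~\ref{c:seifert}.

For highly twisted links, Theorem~\ref{t:main} leaves one case of the Greene--Owens conjecture open: balanced diagrams with an odd defect. The odd defects are then $\pm1$ and occur along cycles in $P$. Such diagrams exist. Let $\Gamma$ be a wheel with rim $P$ and spokes $S$, and match each rim edge with the spoke at its head. With all defects equal to $1$, equation~\eqref{e:balanced} is the identity $\sum(x_j-x_{j-1})^2=2\sum(x_j-x_{j-1})x_j$.

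\begin{q}
Does $\Sigma(L)$ bound a rational homology ball for every balanced diagram with an odd defect?
\end{q}

\begin{q}
Which balanced knots are slice?
\end{q}

\subsection*{Outline of the paper}
Section~\ref{s:lattices} sets up the lattices and deduces Theorem~\ref{t:main} from two propositions. The first, which constructs the rational balls, is proved in Section~\ref{s:balls}. Section~\ref{s:sums} proves Theorem~\ref{t:sums} and the corollaries. The second proposition, which says that cubiquity implies balance, is proved in Section~\ref{s:proof}.

\section{From diagrams to lattices}\label{s:lattices}

\subsection{Tensions and flows}

The \emph{flows} on an oriented graph are the integer vectors orthogonal to all tensions. A \emph{cut} is the tension of a $\{0,1\}$-valued function. A \emph{bond} is a nonzero cut of minimal support, and a \emph{circuit} is the flow of an oriented simple cycle. A \emph{block} is a class of edges under the relation of being equal or lying on a common simple cycle. We use the following standard facts and their duals.
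\begin{itemize}
\item Every flow is a \emph{conformal} sum of circuits, meaning that no two summands have opposite signs on any edge.
\item Every flow is congruent modulo $2$ to a sum of circuits with disjoint supports.
\item In a block that is not a loop, the edges at a vertex form a bond, its \emph{star}.
\item A set of edges is a union of blocks if and only if the projection onto its coordinates preserves flows, or equivalently tensions.
\end{itemize}

Passing to the dual Tait graph mirrors the link, and exchanges $P$ with $S$ and tensions with flows. The blocks of $G$, and hence those of $\Gamma$, correspond to the prime summands of $L$~\cite{Menasco}. If there is a cycle-preserving bijection between the edges of two Tait graphs, then the links are mutants and their double branched covers are orientation-preservingly diffeomorphic (see~\cite{Greene}). So we are free to change the planar embedding of $\Gamma$, and to assume that each class is a single twist region.

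Let $\Gamma_P$ be the graph $\Gamma$ with the edges of $S$ deleted. It has no loops or parallel edges. Dually, $\Gamma/P$ has no cuts with one or two edges. Let $\Tc\subset\Z^P$ be the tensions of $\Gamma_P$, and let $\Cc\subset\Z^S$ be the flows of $\Gamma/P$. Extend $t\in\Tc$ to a tension $\tilde t$ on $\Gamma$, extend $c\in\Cc$ to a flow $\tilde c$ on $\Gamma$, and set
\[
\beta(c,t)=\sum_{i\in S}c_i\tilde t_i=-\sum_{j\in P}\tilde c_jt_j .
\]
The two expressions together show that $\beta$ does not depend on the extensions.

\begin{lemma}\label{l:beta}
Let $c\in\Cc$ and $t\in\Tc$.
\begin{enumerate}
\item If $c$ is a circuit and $T$ is a maximal forest in $\Gamma_P$, then $|\beta(c,t)|\le\sum_{j\in T}|t_j|$.
\item If $t$ is a bond, then $|\beta(c,t)|\le\sum_{i\in S}|c_i|$.
\item If $c$ is a circuit and $t$ is a bond, then $|\beta(c,t)|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A circuit of $\Gamma/P$ extends to a circuit of $\Gamma$ supported in $S\cup T$, which gives (1). A bond of $\Gamma_P$ extends to a cut of $\Gamma$, which gives (2). For (3), apply (1) to a maximal forest that meets the bond in one edge.
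\end{proof}

\subsection{Balanced diagrams}

For a balanced diagram we regard $\sigma$ as an involution of $P\sqcup S$.

\begin{lemma}\label{l:balanced}
Suppose that the diagram is balanced.
\begin{enumerate}
\item The automorphism $J$ of $\Z^{P\sqcup S}$ defined by $(Jt)_{\sigma j}=t_j$ and $(Jt)_j=t_{\sigma j}-d_jt_j$, for $j\in P$, maps the tensions of $\Gamma$ onto its flows. In particular, $\sigma$ identifies $\Tc$ with $\Cc$.
\item Every defect satisfies $|d_j|\le2$, and the edges with odd defect form a union of cycles.
\item The involution $\sigma$ permutes the blocks of $\Gamma$. An invariant block gives a balanced summand of $L$, with the same defects. Two exchanged blocks give a summand and a mutant of its mirror image.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Polarizing~\eqref{e:balanced} gives $Jt\cdot t'=0$ for all tensions $t,t'$. So $J$ maps tensions to flows. It is onto because both are primitive sublattices of rank $|P|$.

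(2) For $t,t'\in\Tc$ the polarized identity reads
\begin{equation}\label{e:polar}
\sum_{j\in P}d_jt_jt'_j=\beta(\sigma t,t')+\beta(\sigma t',t).
\end{equation}
Take $t$ and $t'$ to be the stars of the two ends of $j$ in its block of $\Gamma_P$. The left side is $-d_j$. Since $\sigma$ takes bonds to circuits, Lemma~\ref{l:beta}(3) gives $|d_j|\le2$. Applying~\eqref{e:balanced} to the cut around a vertex of $\Gamma$ shows that the defects at that vertex have even sum.

(3) Suppose that $j\in P$ and $\sigma j$ lie in different blocks of $\Gamma$, and let $X$ be the block of $\Gamma_P$ containing $j$. Then $\sigma X$ is a block of $\Gamma/P$, so $X$ and $\sigma X$ are contained in two different blocks of $\Gamma$. Hence the right side of~\eqref{e:polar} vanishes for $t,t'$ supported in $X$, and $d_j=0$.

It follows that $J\Pi_A=\Pi_{\sigma A}J$ for every union of blocks $A$, where $\Pi_A$ is the coordinate projection. So $\sigma A$ is a union of blocks, $\sigma$ permutes the blocks, and $J$ maps the tensions of a block $A$ onto the flows of $\sigma A$. If $\sigma A=A$, then the tensions of $A$ have rank $|A|/2$, and $A$ is balanced. Otherwise $J=\sigma$ on $A$, so $\sigma A$ is an abstract dual of $A$ with the same lengths and with $P$ and $S$ exchanged.
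\end{proof}

\subsection{Cubiquity}

Let $E$ be the edge set of $G$, viewed as an orthonormal basis of $\Z^E$. Let $\Lambda$ and $\Lambda'=\Lambda^\perp$ be the tensions and the flows of $G$. These are the two Goeritz lattices. We write $\pi\colon\Z^E\to\Lambda^*$ and $\pi'\colon\Z^E\to(\Lambda')^*$ for the orthogonal projections, which are surjective.

Write $E_k\subset E$ for the class $k$, and orient each class coherently. Then $x\in\Z^E$ lies in $\Lambda$ if and only if there is a tension $t=t(x)$ on $\Gamma$ with
\[
x_e=t_j\quad(e\in E_j,\ j\in P),\qquad \sum_{e\in E_i}x_e=t_i\quad(i\in S).
\]
Dually, $y\in\Lambda'$ determines a flow $c=c(y)$ on $\Gamma$, with $y_e=c_i$ on series classes and $\sum_{e\in E_j}y_e=c_j$ on parallel classes.

We use three known results.
\begin{itemize}
\item If $\Sigma(L)$ bounds a rational homology ball, then its Goeritz lattices are cubiquitous (\cite{GJ}; see~\cite[Theorem~1]{GO}).
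\item A positive definite unimodular lattice of rank $n$ whose characteristic vectors all have square at least $n$ is isometric to $\Z^n$~\cite{Elkies}.
\item Every characteristic covector of $\Lambda$ is congruent modulo $2\Lambda$ to $\pi\chi$ for some $\chi\in\{\pm1\}^E$, and likewise for $\Lambda'$~\cite[Section~3]{Greene}.
\end{itemize}

Let $U$ be a unimodular lattice with $\Lambda\subset U\subset\Lambda^*$. We call $U'=\pi'(\pi^{-1}U)$ its \emph{partner}. The identity
\begin{equation}\label{e:glue}
v\cdot w=\pi v\cdot\pi w+\pi'v\cdot\pi'w
\end{equation}
shows that $U'$ is integral. It is unimodular because $U'/\Lambda'\cong U/\Lambda$ and $\Lambda,\Lambda'$ have the same discriminant. The partner of $U'$ is $U$. We call a lattice \emph{standard} if it has an orthonormal basis.

\begin{lemma}\label{l:partner}
Suppose that $U$ is standard. Then $\Lambda\subset U$ is cubiquitous if and only if $U'$ is standard. In particular, $\Lambda$ is cubiquitous if and only if $\Lambda'$ is.
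\end{lemma}

\begin{proof}
Cubiquity says that every characteristic vector of $U$ is congruent modulo $2\Lambda$ to one of square $\rk U$. Let $\chi$ be characteristic in $\Z^E$. By~\eqref{e:glue}, $\pi\chi$ is characteristic in $U$ if and only if $\pi'\chi$ is characteristic in $U'$. All characteristic vectors of $U$ and $U'$ arise in this way, because $\pi$ and $\pi'$ are surjective.

Assume cubiquity, and let $\pi'\chi$ be characteristic in $U'$. Changing $\chi$ by an element of $2\Lambda$, we arrange that $|\pi\chi|^2=\rk U$. Then $|\pi'\chi|^2\ge|E|-\rk U=\rk U'$, so $U'$ is standard.

Conversely, suppose that $U'$ is standard. Any characteristic vector of $U$ is congruent modulo $2\Lambda$ to some $\pi\chi$ with $\chi\in\{\pm1\}^E$, and $|\pi\chi|^2=|E|-|\pi'\chi|^2\le\rk U$.
\end{proof}

Our main technical result is the following. It is proved in Section~\ref{s:proof}.

\begin{prop}\label{p:key}
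If the diagram is highly twisted and $\Lambda$ is cubiquitous, then the diagram is balanced.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have quoted $(1)\Rightarrow(2)$, and Proposition~\ref{p:key} is $(2)\Rightarrow(3)$.

Assume (3). For $j\in P$, $e\in E_{\sigma j}$, and $e'\in E_j$, define $f_e\in\Lambda^*$ and $f_{e'}\in(\Lambda')^*$ by
\[
f_e\cdot x=x_e+t_j(x),\qquad f_{e'}\cdot y=y_{e'}+c_{\sigma j}(y).
\]
Equation~\eqref{e:balanced} says that $\sum_e(f_e\cdot x)^2=|x|^2$. Writing $c(y)=Jt$, it also gives $\sum_{e'}(f_{e'}\cdot y)^2=|y|^2$. Since $|S|=|V(\Gamma)|-1$, there are $\rk\Lambda$ vectors $f_e$ and $\rk\Lambda'$ vectors $f_{e'}$. So they are orthonormal bases of lattices $U\supset\Lambda$ and $U'\supset\Lambda'$. These are partners, because $f_e+f_{e'}=e+e'\in\Z^E$. Lemma~\ref{l:partner} gives (2).

If the defects are even, then (1) holds by Proposition~\ref{p:balls} below. In each of the three listed cases the defects are even by Lemma~\ref{l:balanced}(2).
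\end{proof}

\section{Explicit rational homology balls}\label{s:balls}

\begin{prop}\label{p:balls}
If the diagram is balanced with even defects, then $\Sigma(L)$ bounds a rational homology ball.
\end{prop}

Since $Y\#-Y$ bounds a rational ball for every rational homology sphere $Y$, Lemma~\ref{l:balanced}(3) lets us assume that $\Gamma$ is a single block. The defects are even, so $J\equiv\sigma\pmod2$. Hence $\sigma$ exchanges the supports of the bonds of $\Gamma$ with those of its circuits. We use this to find a symmetric surgery description of $\Sigma(L)$.

\subsection{A surgery description}

\begin{lemma}\label{l:tree}
There is a spanning tree $T$ of $\Gamma$ that contains every $j\in P$ with $d_j\neq0$, and exactly one edge of each pair $\{k,\sigma k\}$.
\end{lemma}

\begin{proof}
Let $D\subset P$ be the set of edges with defect $\pm2$. We first show that $D$ is a forest. Suppose that it contains a cycle $Z$, lying in the block $X$ of $\Gamma_P$. For a vertex $v$ of $X$ let $\xi_v\in\Tc$ be its star in $X$, and set $M_{vw}=\beta(\sigma\xi_v,\xi_w)$.

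Removing the edges of $X$ splits the component of $\Gamma_P$ containing $X$ into pieces, one for each vertex $w$ of $X$. The number $M_{vw}$ is the net inflow of $\sigma\xi_v$ into the piece containing $w$. As $\sigma\xi_v$ is a circuit of $\Gamma/P$, it enters and leaves this component at most once. So each row of $M$ has at most one entry $1$, at most one entry $-1$, and no other nonzero entries.

If $j=vw$ is an edge of $D\cap X$, then~\eqref{e:polar} gives $M_{vw}=M_{wv}=-d_j/2$. Thus each vertex meets at most two edges of $D\cap X$, and $Z$ is a connected component of $D\cap X$. Since $|Z|\ge3$, two edges $j,j'$ of $Z$ have the same defect. Extend a maximal forest of $D\cap X$ that omits $j'$ to a spanning tree of $X$. The fundamental bond $t$ of $j$ meets $D$ exactly in $j$ and $j'$. Then $|\beta(\sigma t,t)|=2$ by~\eqref{e:polar}, contradicting Lemma~\ref{l:beta}(3).

Now let $T\supset D$ be maximal among forests disjoint from their image under $\sigma$. Suppose that it contains neither $k$ nor $\sigma k$. Then there are cycles $Z\subset T\cup\{k\}$ and $Z'\subset T\cup\{\sigma k\}$, and $Z$ meets the bond $\sigma Z'$ in the single edge $k$. This is impossible. So $T$ has $|P|=|V(\Gamma)|-1$ edges, and it spans.
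\end{proof}

Set $w_k=m_k$ for $k\in P$ and $w_k=1/m_k$ for $k\in S$. Set $d_j=0$ for $j\in T\cap S$. For $j\in T$, let $\xi^j$ be the tension equal to $1$ on $j$ and to $0$ on the rest of $T$, and for $k\in T$ let $N_{kj}=\xi^j_{\sigma k}$. By the choice of $T$, equation~\eqref{e:balanced} becomes $\sum_{j\in T}d_jt_j^2=2\sum_{j\in T}t_jt_{\sigma j}$. Therefore
\begin{equation}\label{e:N}
N_{kj}=-N_{jk}\quad(j\ne k),\qquad w_j-\frac1{w_{\sigma j}}=d_j=2N_{jj}.
\end{equation}

By a theorem of Whitney, a connected abstract dual of a $2$-connected multigraph is its geometric dual for a suitable embedding in $S^2$ (\cite{Whitney}; see~\cite[Section~2.6]{MT}). So we may embed $\Gamma$ with one face $F_v$ for each vertex $v$, bounded by the image under $\sigma$ of the star of $v$. The exchanges $v\leftrightarrow F_v$ and $k\leftrightarrow\sigma k$ preserve incidence. They define a simplicial involution $\phi$ of the barycentric subdivision.

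Let $g\colon S^2\to[0,1]$ be the simplicial map that is $0$ on the barycenters of the vertices and edges of $T$, and $1$ on all other barycenters. Then $C=g^{-1}(1/2)$ is the boundary of a regular neighborhood of $T$. The involution $\phi$ preserves the circle $C$ and exchanges its two sides. For $j\in T$, the edge dual to $j$ meets the inner disk in an arc $\alpha_j$, and the edge $\sigma j$ meets the outer disk in the arc $\alpha_{\sigma j}=\phi(\alpha_j)$. All these arcs are disjoint. Identify $C$ with the unit circle in the $(u,h)$-plane in such a way that $\phi|_C$ is
\[
\text{either}\quad (u,h)\mapsto(-u,-h)\qquad\text{or}\quad(u,h)\mapsto(-u,h).
\]
Let $a_k$ be the straight chord with the same endpoints as $\alpha_k$. For $j,k\in T$, the chords $a_j$ and $a_{\sigma k}$ meet if and only if $N_{kj}\neq0$.

The link $L$ is obtained from the unknot $C$ by inserting a twist region near each arc $\alpha_k$. The double cover of $S^3$ branched along $C$ is the unit sphere in $\C\times\R^2$, with coordinates $(z,u,h)$ and deck transformation $z\mapsto-z$. The inner and outer disks lift to the spheres $z\in\R$ and $z\in i\R$. After an isotopy, $\alpha_k$ lifts to the circle $K_k$ that lies over $a_k$ in the appropriate sphere. By the Montesinos trick~\cite{Montesinos}, $\pm\Sigma(L)$ is the manifold $Y$ obtained by surgery with coefficient
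\[
w_j\ \text{ on }K_j\qquad\text{and}\qquad -1/w_{\sigma j}\ \text{ on }K_{\sigma j}\qquad(j\in T).
\]

Orient $K_j$ as the boundary of the disk in the sphere $z\in\R$ that covers the side of $\alpha_j$ containing the head of $j$. Orient $K_{\sigma k}$ so that it follows the edge $\sigma k$ where $\operatorname{Im}z>0$. Then $K_{\sigma k}$ crosses the sphere $z\in\R$ in opposite directions at the two ends of $\alpha_{\sigma k}$. For a suitable orientation of that sphere, we get
\begin{equation}\label{e:lk}
\lk(K_j,K_{\sigma k})=-N_{kj}.
\end{equation}

\subsection{The case of a half-turn}

Suppose that $\phi|_C=-\mathrm{id}$. Then $a_j$ and $a_{\sigma j}$ are disjoint, so by~\eqref{e:N} the coefficients on $K_j$ and $K_{\sigma j}$ are opposite. The map $(z,u,h)\mapsto(i\bar z,-u,-h)$ is an orientation-reversing involution of $S^3$. It exchanges $K_j$ and $K_{\sigma j}$, and has two fixed points, both off the link. So it induces an orientation-reversing involution $\tau$ of $Y$ with two fixed points.

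We now adapt Kawauchi's construction of rational slice disks~\cite{Kawauchi}; see also~\cite{AMMMPS}. The quotient of $Y\times[-1,1]$ by $(y,s)\mapsto(\tau y,-s)$ is oriented, has boundary $Y$, and has the rational homology of a point. It is a smooth manifold away from two cone points with link $\RP^3$. A regular neighborhood of an arc joining them is contractible, with boundary $\RP^3\#\RP^3$. Replacing this neighborhood by $(\RP^3\setminus\mathring B^3)\times[0,1]$ gives a smooth rational ball bounded by $Y$.

\subsection{The case of a reflection}

Suppose that $\phi(u,h)=(-u,h)$. We construct disjoint annuli $A_j\subset B^4$ with oriented boundary $K_j\cup K_{\sigma j}$.

The map $R(z,u,h)=(iz,-u,h)$ reverses the orientation of $S^3$ and carries $K_j$ to $K_{\sigma j}$ as a set. Its square reverses each $K_j$. So there is a unique sign $\varepsilon_j$ with $R^{\varepsilon_j}K_j=-K_{\sigma j}$. If $j\ne k$ and $\varepsilon_j=\varepsilon_k=\varepsilon$, then
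\[
\lk(K_j,R^\varepsilon K_k)=-\lk(R^\varepsilon K_j,R^{2\varepsilon}K_k)=\lk(K_k,R^\varepsilon K_j).
\]
Thus $N_{kj}=N_{jk}$, and both vanish by~\eqref{e:N}. We have shown that
\begin{equation}\label{e:disjoint}
a_j\cap a_{\sigma k}=\emptyset\quad\text{whenever $j\neq k$ and $\varepsilon_j=\varepsilon_k$.}
\end{equation}

Let $A_j$ be the union of the straight segments from $x=(z,u,h)\in K_j$ to $R^{\varepsilon_j}x$. It is parametrized by
\[
(x,s)\longmapsto\big((1-s+i\varepsilon_js)z,\ (1-2s)u,\ h\big),\qquad 0\le s\le1 .
\]
Note that $z$ is real, and that $u\ne0$ when $z=0$, since $\phi$ moves the endpoints of $a_j$.

This map is an immersion. A vector $(dz,du,dh,ds)$ in the kernel of its differential satisfies $dh=0$ and $(1-s+i\varepsilon_js)\,dz+(i\varepsilon_j-1)z\,ds=0$, so $dz=z\,ds=0$. The chord $a_j$ is not horizontal, because it differs from its mirror image. Hence a tangent vector of $K_j$ with $dz=dh=0$ is zero. The second coordinate now gives $u\,ds=0$, so $ds=0$.

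Next suppose that $(x,s)$ and $(x',s')$ have the same image, where $x\in K_j$, $x'\in K_k$, and $0<s,s'<1$. Then $h=h'$.
\begin{itemize}
\item If $z=0$, then $z'=0$ and $u'=\pm u$. The mirror image of an endpoint of an inner arc belongs to an outer arc, so $x=x'$. Then $s=s'$.
\item If $z\ne0$, comparing arguments gives $\varepsilon_j=\varepsilon_k$ and $s=s'$. So $z=z'$ and $u'=\pm u$. If $u'=-u\ne0$, then $a_j$ meets $a_{\sigma k}$, and~\eqref{e:disjoint} gives $j=k$. But then $a_j$ is horizontal. So again $x=x'$.
\end{itemize}
Hence the $A_j$ are disjoint, properly embedded annuli.

A normal framing of $A_j$ induces framings on $K_j$ and $K_{\sigma j}$ with sum $-2\lk(K_j,K_{\sigma j})$. The normal circle bundle of $A_j$ is $T^2\times[0,1]$, and it identifies a slope $r$ on $K_j$ with the slope $-r-2\lk(K_j,K_{\sigma j})$ on $K_{\sigma j}$. By~\eqref{e:N} and~\eqref{e:lk}, it identifies the two surgery slopes. Remove a neighborhood of each $A_j$ from $B^4$, and glue in $S^1\times D^2\times[0,1]$ along these slopes. The result is a $4$-manifold $W$ with $\partial W=Y$ and $\chi(W)=1$.

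The group $H_1(W)$ is generated by meridians of the annuli, so $H_1(Y)$ surjects onto it. Thus $b_1(W)=b_3(W)=0$, and then $b_2(W)=0$. This completes the proof of Proposition~\ref{p:balls}. \qed

\section{Rational homology cobordism and concordance}\label{s:sums}

\begin{proof}[Proof of Theorem~\ref{t:sums}]
An alternating connected sum of the diagrams is highly twisted, and the blocks of its skeleton are the skeleta of the $L_k$. It is balanced by Theorem~\ref{t:main}. Now apply Lemma~\ref{l:balanced}(3).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:group} and~\ref{c:knots}]
By Lemma~\ref{l:partner} and Theorem~\ref{t:main}, the mirror image of an unbalanced link is unbalanced. By Theorem~\ref{t:sums}, the terms of any relation among the manifolds in Corollary~\ref{c:group} cancel in pairs $Y,Y'$ with $Y'\cong-Y$. This proves the first corollary.

For the second, the double branched cover of a slice knot bounds a rational ball. Apply Theorem~\ref{t:sums} to $K\#-K'$, where $K'$ is concordant to $K$, and to sums of copies of $K$.
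\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:seifert}]
Up to orientation, $Y(e;-r_1,\dots,-r_k)$ is the double branched cover of a prime alternating Montesinos link. The lengths of its twist regions are the entries of the continued fractions, together with $e$ if $e>0$. Its skeleton has two distinguished vertices $A$ and $B$. The edges of $S$ form $k$ paths starting at $A$, some of which may end at $B$. The edges of $P$ join $B$ to every other vertex, except that the edge $AB$ is absent when $e=0$.

If $e=0$, then $|P|=|V(\Gamma)|-2$, so the diagram is unbalanced. If $e\ge3$, then $P$ is a spanning tree. Were the diagram balanced, its defects would be even, and $\sigma$ would carry the star of $A$ to a cycle with one edge in $S$ and $k\ge3$ edges in $P$. But a simple cycle contains at most two edges of $P$.

So Corollary~\ref{c:group} applies. By the classification of Seifert fibered spaces, these manifolds have unique Seifert fibrations, with pairwise distinct invariants. Their Euler numbers are nonzero and all of the same sign. Hence they are pairwise non-diffeomorphic, and none has an orientation-reversing diffeomorphism.
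\end{proof}

\section{The proof of Proposition~\ref{p:key}}\label{s:proof}

Fix a cubiquitous embedding $\Lambda\subset U$. By Lemma~\ref{l:partner} the partner $U'$ is standard too. The situation is symmetric under planar duality, so every statement we prove comes with a dual statement.

\subsection{The twist regions use all the basis vectors}

\begin{lemma}\label{l:basis}
We have $|S|=|V(\Gamma)|-1$. There are vectors $z_k\in\Q^E$, for $k\in P\sqcup S$, such that the vectors $f_e=e+z_k$, for $e\in E_k$, form an orthonormal basis of $U$ as $k$ ranges over $S$, and of $U'$ as $k$ ranges over $P$.
\end{lemma}

\begin{proof}
Let $E_i=\{e_1,\dots,e_m\}$ be a series class. The vectors $\rho_r=e_r-e_{r+1}$ lie in $\Lambda$ and form a chain of vectors of square $2$. There are orthonormal vectors in $U$ with $\rho_1=f_1-f_2$ and $\rho_2=f_2-f_3$. If $m\ge4$, then either $\rho_3=f_3-f_4$ for a new basis vector $f_4$, or $\rho_3=-f_1-f_2$.

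In the second case $\rho_1+\rho_3\in2U$. Then $m=4$, since $\rho_4$ would pair oddly with this vector. Also $t_i(x)\equiv x\cdot(\rho_1+\rho_3)\equiv0\pmod2$ for all $x\in\Lambda$. So $i$ is a loop of $\Gamma$, and it gives a summand $T_{2,\pm4}$, which we have excluded.

A vector of square $2$ that is orthogonal to $f_1-f_2$ and to $f_2-f_3$ is orthogonal to $f_1$, $f_2$, and $f_3$. It follows that the chain continues as $\rho_r=f_r-f_{r+1}$, and that different classes use different basis vectors. Thus $f_r-e_r$ is a vector $z_i$ independent of $r$, and
\[
\sum_{i\in S}m_i\le\rk\Lambda=|V(\Gamma)|-1+\sum_{i\in S}(m_i-1).
\]
Dually, $\sum_{j\in P}m_j\le\rk\Lambda'$. The two left sides add up to $|E|=\rk\Lambda+\rk\Lambda'$, so both inequalities are equalities.
\end{proof}

\begin{lemma}\label{l:iso}
There is an isomorphism $a\colon\Tc\to\Cc$ such that
\[
\sum_{j\in P}m_jt_j^2-\sum_{i\in S}m_ia_i(t)^2=2\beta(a(t),t)\qquad\text{for all }t\in\Tc.
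\]
\end{lemma}

\begin{proof}
If $e',e''$ are in the same class, then $e'-e''=f_{e'}-f_{e''}$, so $e'-e''$ is orthogonal to every $z_k$. Hence, for $i\in S$ and $x\in\Lambda$, the integer $x\cdot z_i$ depends only on $t=t(x)$. Call it $a_i(t)$. Computing $|x|^2$ in the basis $(f_e)$ gives
\begin{equation}\label{e:parseval}
\sum_{j\in P}m_jt_j^2=\sum_{i\in S}\big(m_ia_i(t)^2+2a_i(t)t_i\big)
\end{equation}
for every tension $t$ on $\Gamma$.

If $t$ is a cut, then the $i$th term on the right is at least $3a_i(t)^2-2|a_i(t)|$, which is positive unless $a_i(t)=0$. So $a$ kills the cuts that vanish on $P$. These generate the tensions that vanish on $P$, so $a$ is defined on $\Tc$. Replacing $t$ by $t+t'$ in~\eqref{e:parseval}, with $t'$ vanishing on $P$, gives $\sum_ia_i(t)t'_i=0$. Thus $a(t)\in\Cc$. Now~\eqref{e:parseval} is the required identity, and it shows that $a$ is injective.

Dually, $b_j(c(y))=y\cdot z_j$ defines a map $b\colon\Cc\to\Tc$. We prove that $a$ is surjective by showing that $ab$ is the identity.

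Fix $i\in S$ and put $\kappa_j=\lfloor(m_j-1)/2\rfloor\ge m_j/4$. For every cut $t$, equation~\eqref{e:parseval} gives
\[
4\sum_{j\in P}\kappa_j|t_j|\ge3a_i(t)^2-2|a_i(t)|>4\big(|a_i(t)|-1\big),
\]
so $|a_i(t)|\le\sum_j\kappa_j|t_j|$. This is the cut condition in the integral feasible flow theorem~\cite{Gale}. That theorem provides integers $\gamma_j$ with $|\gamma_j|\le\kappa_j$ and $a_i(t)=\sum_j\gamma_jt_j$ for all $t\in\Tc$.

Choose $e\in E_i$ and $e_j\in E_j$ for $j\in P$, and let $v=e+\sum_j\gamma_je_j$. Then $\pi v=f_e\in U$. So $\pi'v\in U'$ and $|\pi'v|^2=\sum_j\gamma_j^2$. For $e'\in E_j$ we have $v\cdot f_{e'}=v_{e'}+n_j$, where $n_j=v\cdot z_j$ is an integer. Computing $|\pi'v|^2$ in the basis of $U'$ gives
\[
\sum_{j\in P}n_j(m_jn_j+2\gamma_j)=0.
\]
Since $2|\gamma_j|<m_j$, every $n_j$ vanishes. Therefore $\pi'v=\sum_j\gamma_jf_{e_j}$. Pairing with $y\in\Lambda'$ and writing $c=c(y)$, we obtain $c_i=\sum_j\gamma_jb_j(c)=a_i(b(c))$.
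\end{proof}

From now on we use $a$ to identify $\Tc$ and $\Cc$ with a single group $\Lc$. It carries two systems of coordinates, $(t_j)_{j\in P}$ and $(c_i)_{i\in S}$, and two positive definite forms
\[
Q_P(\xi,\eta)=\sum_{j\in P}m_jt_j(\xi)t_j(\eta),\qquad Q_S(\xi,\eta)=\sum_{i\in S}m_ic_i(\xi)c_i(\eta).
\]
We write $Q(\xi)$ for $Q(\xi,\xi)$, and $\beta(\xi,\eta)$ for $\beta(c(\xi),t(\eta))$. Lemma~\ref{l:iso} gives
\begin{equation}\label{e:main}
Q_P(\xi,\eta)-Q_S(\xi,\eta)=\beta(\xi,\eta)+\beta(\eta,\xi).
\end{equation}
Duality exchanges $Q_P$ and $Q_S$ and replaces $\beta(\xi,\eta)$ by $-\beta(\eta,\xi)$, so it preserves~\eqref{e:main}. We call $\xi\in\Lc$ a bond if $t(\xi)$ is a bond of $\Gamma_P$, and a circuit if $c(\xi)$ is a circuit of $\Gamma/P$. It remains to show that the two systems of coordinates agree up to sign.

\subsection{Bonds and circuits}

\begin{lemma}\label{l:bonds}
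An element of $\Lc$ is a bond if and only if it is a circuit.
\end{lemma}

\begin{proof}
By duality it is enough to show that a bond $\xi$ is a circuit. Let $B\subset P$ be its support, oriented so that $t_j(\xi)=1$ for $j\in B$. Write $\xi=y_1+\dots+y_n$ as a conformal sum of circuits, and suppose that $n\ge2$. We first show that some $y_r$ agrees with $\xi$ on $B$. Put
\[
h_r=\sum_{j\in P\setminus B}|t_j(y_r)|,\qquad \mu_r=\min_{j\in B}|t_j(y_r)-1|,\qquad \delta_j=\sum_rt_j(y_r)^2-1\quad(j\in B).
\]
Each $\delta_j$ is non-negative, because $\sum_rt_j(y_r)=1$.

For $j\in P\setminus B$ we have $\sum_rt_j(y_r)=0$. Pair each positive unit in this sum with a negative one, and join the two indices $r$ involved by an edge. Doing this for all such $j$ gives a graph on $\{1,\dots,n\}$ with $\frac12\sum_rh_r$ edges. The sum of the $y_r$ over a component vanishes on $P\setminus B$, so it is an integer multiple of $\xi$. By conformality this is possible only for the full sum. So the graph is connected, and
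\begin{equation}\label{e:connected}
\sum_rh_r\ge2(n-1).
\end{equation}

Conformality also gives $Q_S(\xi)\ge\sum_rQ_S(y_r)$. By~\eqref{e:main},
\[
3\sum_rh_r+3\sum_{j\in B}\delta_j\le\sum_rQ_P(y_r)-Q_P(\xi)\le2\sum_r\beta(y_r,y_r-\xi).
\]
Apply Lemma~\ref{l:beta}(1) with a maximal forest that meets $B$ only in an edge realizing $\mu_r$. It gives $|\beta(y_r,y_r-\xi)|\le h_r+\mu_r$. Together with~\eqref{e:connected}, this shows that for every $j_0\in B$
\[
2(n-1)+3\sum_{j\in B}\delta_j\le2\sum_r\mu_r\le2\sum_r|t_{j_0}(y_r)-1|\le2\delta_{j_0}+2(n-1).
\]
The last inequality holds because at least one $t_{j_0}(y_r)$ is positive. Hence all the $\delta_j$ vanish, and $\mu_r=|t_j(y_r)-1|$ for all $r$ and all $j\in B$. Since $\delta_{j_0}=0$, some $t_{j_0}(y_r)$ equals $1$, say for $r=1$. Then $\mu_1=0$, so $t_j(y_1)=1$ for all $j\in B$.

Let $\eta=\xi-y_1\neq0$. It vanishes on $B$, so $Q_P(\xi,\eta)=0$, and conformality gives $Q_S(y_1,\eta)\ge0$. Substitute $\xi=y_1+\eta$ in the terms $Q_S(\xi,\eta)$ and $\beta(\xi,\eta)$ of~\eqref{e:main}, and use $2\beta(\eta,\eta)=Q_P(\eta)-Q_S(\eta)$. We get
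\[
\tfrac12\big(Q_P(\eta)+Q_S(\eta)\big)+Q_S(y_1,\eta)=-\beta(y_1,\eta)-\beta(\eta,\xi).
\]
Let $\|\eta\|=\sum_j|t_j(\eta)|+\sum_i|c_i(\eta)|>0$. The left side is at least $\frac32\|\eta\|$, and by Lemma~\ref{l:beta} the right side is at most $\|\eta\|$. This is a contradiction.
\end{proof}

Combining Lemmas~\ref{l:beta}(3) and~\ref{l:bonds} with~\eqref{e:main}, we find that
\begin{equation}\label{e:close}
|c_i(x)|\le1\quad\text{and}\quad|Q_P(x,y)-Q_S(x,y)|\le2\qquad\text{for all bonds $x,y$ and all $i\in S$.}
\end{equation}

\subsection{Matching the twist regions}

\begin{lemma}\label{l:match}
For every $i\in S$ there is $j\in P$ such that $c_i=\pm t_j$ on $\Lc$.
\end{lemma}

\begin{proof}
For $F\subset P$ let $\Lc_F=\{\xi : t_j(\xi)=0\text{ for all }j\in F\}$. Call the restriction of some $c_i$ to $\Lc_F$ \emph{stray} if it is nonzero and differs from the restriction of every $\pm t_j$. No $c_i$ vanishes on $\Lc$, since $\Gamma/P$ has no bridges. So if the lemma fails, there is a stray functional for $F=\emptyset$. Choose a maximal $F$ that admits one.

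Let $\Delta$ be the simple graph underlying $\Gamma_P/F$, with isolated vertices removed. Then $\Lc_F$ is the group of tensions of $\Delta$, and the bonds of $\Delta$ are the bonds that lie in $\Lc_F$.

\emph{Step 1: the shape of $\Delta$.} Let $\zeta$ be stray and let $e$ be an edge of $\Delta$. If $\zeta$ vanished on $\ker t_e$, it would be a multiple of $t_e$, and hence $\pm t_e$ by~\eqref{e:close}. So by maximality $\zeta=\pm t_{e'}+\lambda t_e$ for some edge $e'\ne e$ and some $\lambda\ne0$. Evaluating on a bond that contains $e$ but not $e'$ gives $\lambda=\pm1$. Thus every edge $e$ belongs to a pair $\{e,e'\}$ with $\zeta=\pm t_e\pm t_{e'}$.

View functionals on tensions as $0$-chains, with $t_e$ corresponding to $\partial e$. Up to sign, $\zeta$ is one of
\[
2p-q-q',\qquad p+p'-q-q',\qquad p-q,
\]
where the vertices named are distinct. In the first case there is only one possible pair of edges. In the second there are at most two, and together they form a $4$-cycle. In the third the pairs are paths of length two from $p$ to $q$. So one of the following holds:
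\begin{enumerate}
\item[(a)] $\Delta$ has two edges;
\item[(b)] $\Delta$ is a $4$-cycle, and each stray functional divides its edges into two pairs;
\item[(c)] $\Delta=K_{2,n}$ with $n\ge3$, and each stray functional is $\pm(p-q)$, where $p,q$ are the vertices of degree $n$.
\end{enumerate}
In each case there are bonds $x,y$ of $\Delta$ with disjoint supports such that $\zeta(x)\zeta(y)\ne0$. In (a) take the two edges. In (b) take two complementary bonds, each with one edge from each pair. In (c) take the stars of $p$ and $q$.

\emph{Step 2: a second stray functional.} Since $Q_P(x,y)=0$, inequality~\eqref{e:close} gives
\[
\Big|\sum_{i\in S}m_ic_i(x)c_i(y)\Big|\le2.
\]
The term coming from $\zeta$ has absolute value at least $3$, so another term has the opposite sign. Let $\zeta'$ be the corresponding functional on $\Lc_F$. It is nonzero on both $x$ and $y$, so it is stray, and $\zeta'\ne\pm\zeta$. This rules out (c).

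No bond in $\Lc_F$ is killed by both $\zeta$ and $\zeta'$. In case (a) the only bonds are $\pm x$ and $\pm y$. In case (b) a stray functional kills exactly the bonds supported on one of its two pairs, and these span its kernel. So $\zeta$ and $\zeta'$ divide the four edges differently, and they have no pair in common.

\emph{Step 3: a contradiction.} Write $x+y\equiv w_1+\dots+w_l\pmod{2\Lc}$, where the $w_r$ are circuits with disjoint supports in $S$. By Lemma~\ref{l:bonds}, each of $x$, $y$, $w_r$ is both a bond and a circuit. The supports of the $c(w_r)$ partition the symmetric difference of the supports of $c(x)$ and $c(y)$. In particular, they avoid the two edges of $S$ that give $\zeta$ and $\zeta'$. Hence
\[
\sum_rQ_S(w_r)\le Q_S(x)+Q_S(y)-12,
\]
and~\eqref{e:close} gives
\[
\sum_rQ_P(w_r)\le Q_P(x)+Q_P(y)+2l-8.
\]

On the other hand, no $w_r$ lies in $\Lc_F$, by Step 2. So each $t(w_r)$ is nonzero on some edge of $F$. By parity, every edge in the support of $t(x)$ or of $t(y)$ lies in the support of some $t(w_r)$, and none of these edges is in $F$. Therefore
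\[
\sum_rQ_P(w_r)\ge Q_P(x)+Q_P(y)+3l,
\]
which contradicts the previous inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
By Lemma~\ref{l:match} and its dual, the sets $\{\pm t_j\}_{j\in P}$ and $\{\pm c_i\}_{i\in S}$ of functionals on $\Lc$ coincide. The $t_j$ are distinct up to sign because $\Gamma_P$ is simple, and dually so are the $c_i$. So there is a bijection $\sigma\colon P\to S$ with $c_{\sigma j}=\pm t_j$. Reorient the edges of $S$ to make all the signs positive, which does not change $\beta$. The identity of Lemma~\ref{l:iso} is now~\eqref{e:balanced}, and $|P|=|S|=|V(\Gamma)|-1$ by Lemma~\ref{l:basis}.
\end{proof}

\end{document}
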